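# One non-injective cellular cover yields a proper class

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

A group homomorphism $c:G\to M$ is a *cellular cover*, or simply a *cover*, if composition with $c$ is a bijection $\operatorname{Hom}(G,G)\to\operatorname{Hom}(G,M)$. We ask which groups have a proper class of non-isomorphic covers.

**Previous results.** References other than the source paper are from memory.

* Farjoun, Göbel, Segev and Shelah [FGSS] construct, in each infinite cardinality, one abelian group $M$ with $\operatorname{End}M=\mathbb Z$ that has covers with kernels of every infinite cardinality.
* Fuchs and Göbel [FG] obtain arbitrarily large covers of the torsion-free groups of rank one that are not isomorphic to subrings of $\mathbb Q$.
* The strongest result I know is due to Göbel, Rodríguez and Strüngmann [GRS]. For abelian groups, it gives arbitrarily large covers of every cotorsion-free $M$ such that $\operatorname{End}M=R\subseteq\mathbb Q$ and $M$ has no nonzero map to an $\aleph_1$-free $R$-module.

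These are sufficient conditions, and all require $M$ to be rigid. We remove rigidity and obtain conditions that are necessary and sufficient.

An abelian group $A$ is *cotorsion-free* if $\operatorname{Hom}(\widehat{\mathbb Z},A)=0$. Call $A$ *admissible* if it is reduced and every homomorphism $\widehat{\mathbb Z}\to A$ has torsion image. Cotorsion-free groups are admissible. So are all countable reduced abelian groups, since countable reduced cotorsion groups are bounded.

Call an infinite cardinal $\mu$ *good* if $\mu^{\aleph_0}=\mu$, $2^\mu=\mu^+$, and $\{\delta<\mu^+:\operatorname{cf}\delta=\omega\}$ has a non-reflecting stationary subset. Some statements about uncountable groups use the hypothesis

**(H)** There are arbitrarily large good cardinals.

This holds if $V=L$, and more generally if $0^\#$ does not exist. Indeed, Jensen's covering theorem then gives $2^\mu=\mu^+$ and $\square_\mu$ for every strong limit $\mu$ of cofinality $\omega_1$. Statements that do not mention (H) are proved in ZFC.

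**Theorem A.** *Let $M$ be an admissible abelian group and $c:G\to M$ a cover with kernel $K\ne0$.*

1. *If $M$ is countable, then for every cardinal $\kappa>|K|^{\aleph_0}$, the map $c$ extends to a cover $c':G'\to M$ with the same image and with $|\ker c'|=\kappa$.*
2. *Under (H), the same holds for $M$ of any cardinality and all sufficiently large $\kappa$.*

*If $M$ is cotorsion-free, then also $\operatorname{Hom}(\ker c',M)=0$.*

**Corollary B.** *A countable abelian group has a proper class of covers if and only if its reduced part has a non-injective cover.*

The method also gives explicit criteria. Say that $M$ has *large covers* if, for every sufficiently large $\kappa$, it has a surjective cover whose kernel $K$ satisfies $|K|=\kappa$ and $\operatorname{Hom}(K,M)=0$.

**Theorem C.**

1. *Let $M$ be torsion-free abelian with $\operatorname{End}M=R\subseteq\mathbb Q$ and $M\not\cong R$. Under (H), $M$ has large covers. Hypothesis (H) is not needed if $M$ has no nonzero map to an $\aleph_1$-free $R$-module.*
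2. *Let $M$ be reduced torsion-free abelian of finite rank, put $E=\operatorname{End}M$, and suppose $\mathbb Q\otimes E$ is semisimple. If $\operatorname{Hom}_{\mathbb Z}(M,L)=0$ for some left ideal $L\neq0$ of $E$, then $M$ has large covers. Otherwise every surjective cover of $M$ is an isomorphism.*
3. *Let $M$ be a finitely presented torsion-free group, not necessarily abelian, with no subgroup isomorphic to $\mathbb Q$. If its Betti numbers satisfy $b_1(M)=0<b_2(M)$, then $M$ has large covers. Otherwise every surjective cover of $M$ has finite kernel.*

*In the positive cases of 2 and 3, every $\kappa>2^{\aleph_0}$ occurs.*

Thus under (H), *every* torsion-free abelian $M\not\cong\mathbb Z$ with $\operatorname{End}M=\mathbb Z$ has the unbounded kernels that [FGSS] found for specially built groups. Part 1 also contains the result of [GRS] stated above, now for all sufficiently large cardinals. The rank-one case of part 2 gives the result of [FG]. Part 3 gives finitely presented groups with a proper class of covers, for example the fundamental group of a fake projective plane.

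I do not know whether (H) can be removed, and I make no claim about kernels below the stated bounds.

The main tool is an almost free group that stays rigid after tensoring with *any* small cotorsion-free group. Its construction uses Corner's idea of adjoining $\widehat{\mathbb Z}$-multiples, and the trees and stationary sets of Shelah, Dugas–Göbel and Corner–Göbel (see [EM]). Gluing in a large rigid kernel is the strategy of [FGSS].

## 2. Preliminaries

Maps are composed from right to left. Write $\mathbb QA=\mathbb Q\otimes A$. An abelian group is *$\theta$-free* if all its subgroups of size $<\theta$ are free. For uncountable $\theta$, this property is preserved by direct sums and extensions.

A group $C$ is cotorsion-free exactly when it is torsion-free, reduced and contains no copy of the $p$-adic integers $J_p$ for any $p$. Its $\mathbb Z$-adic completion $\widehat C$ is then torsion-free, and $\widehat C\cap\mathbb QC=C$. Clearing denominators gives:

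$$\text{if } a\in\mathbb QC \text{ and } \pi a\in\mathbb QC \text{ for all }\pi\in\widehat{\mathbb Z},\text{ then }a=0.\tag{1}$$

A map $c:G\to M$ with central kernel $K$ is a cover if and only if $\operatorname{Hom}(G,K)=0$ and every homomorphism $G\to M$ lifts through $c$. This is because two lifts differ by a homomorphism into $K$.

A *ladder* is a strictly increasing $\omega$-sequence $\eta$ of ordinals, and $\delta(\eta)$ denotes its supremum. Besides textbook facts, we use the following results.

**(Q1)** The kernel $K$ of a cover $G\to M$ is central. If $M$ is abelian, so is $G$. If $M$ is reduced abelian, $K$ is cotorsion-free. A divisible abelian group has only a set of covers up to isomorphism. These results of Farjoun–Göbel–Segev, Chachólski, Buckner and Dugas are recalled in the introduction of [FGSS].

**(Q2)** For every infinite $\kappa$ there is a free abelian group $V$ of rank $\kappa$, with finitely many direct summands $V_1,\dots,V_r$, having the following property. For every torsion-free abelian $C$, each homomorphism $V\to C\otimes V$ that takes every $V_i$ into $C\otimes V_i$ has the form $v\mapsto a\otimes v$ with $a\in C$. This is "Shelah's elevator" [C, GM].

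**(Q3)** If $\mu^{\aleph_0}=\mu$ and $2^\mu=\mu^+$, then $\diamondsuit_S$ holds for every stationary $S\subseteq\{\delta<\mu^+:\operatorname{cf}\delta=\omega\}$ (Gregory, Shelah; see [S]).

**(Q4)** Suppose such an $S$ is non-reflecting, and at most one ladder with supremum $\delta$ is given for each $\delta\in S$. For every $\gamma<\mu^+$, the given ladders with supremum $<\gamma$ can be made pairwise disjoint by deleting finitely many terms from each (see [EM]).

## 3. A group that stays rigid after tensoring

**Proposition 1.** *Let $\mu=\mu^{\aleph_0}$ be infinite and let $\kappa>\mu$. Put $\theta=\mu^+$ if $\mu$ is good, and $\theta=\aleph_1$ otherwise. There is a torsion-free abelian group $X$ of size $\kappa$, with a free subgroup $V$ of rank at least $\mu$, such that:*

* **(X1)** *$X/V$ is $\theta$-free.*
* **(X2)** *If $C$ is cotorsion-free and $|C|\le\mu$, every homomorphism $X\to C\otimes X$ has the form $y\mapsto a\otimes y$ with $a\in C$.*
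* **(X3)** *If $A$ is admissible and $|A|\le\mu$, every homomorphism $X\to A$ has torsion image.*

Steps 1–5 construct such a group $Y$ of size $\lambda=\mu^+$. Step 6 passes to arbitrary $\kappa$.

### Step 1. The construction

Let $T$ be the set of nonempty strictly increasing finite sequences in $\lambda$. Let $I=P\sqcup T$, where $|P|=\mu$. The *height* of $t\in T$ is its last entry, and elements of $P$ have height $0$. A vector indexed by $I$ *lives below* $\gamma$ if all its nonzero coordinates have height $<\gamma$. Put $F=\bigoplus_{i\in I}\mathbb Ze_i\subseteq\widehat{\mathbb Z}^I$.

For an increasing sequence $\eta$ of length at least $2n+2$, let $s=\eta{\restriction}2n$ and put
$$t(\eta,n)=s^\frown\eta(2n+1),\qquad u_{\eta,n}=e_{s^\frown\eta(2n+1)}-e_{s^\frown\eta(2n)}.$$

A *name* $\sigma$ is a vector $e_i$, a vector $e_i+e_j$ with $i\ne j$, or a ladder in $\lambda$. There are $\lambda^{\aleph_0}=\lambda$ names. For a vector name, choose $\rho(\sigma)<\lambda$ below which it lives. For a ladder, put $\rho(\sigma)=\delta(\sigma)$.

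Fix a stationary $S\subseteq\{\delta<\lambda:\operatorname{cf}\delta=\omega\}$, non-reflecting if $\mu$ is good. Choose pairwise disjoint stationary sets
$$S_{\sigma,\pi}\subseteq S\setminus(\rho(\sigma)+1)\qquad(\sigma\text{ a name},\ \pi\in\widehat{\mathbb Z}).$$

Call a set $W$ of increasing finite sequences of even length *rich* if it contains the empty sequence and each $s\in W$ has extensions $s^\frown(\alpha,\alpha')\in W$ with $\alpha<\lambda$ arbitrarily large. A ladder *runs through* $W$ if all its initial segments of even length lie in $W$. We choose a set $\Lambda$ of ladders, with suprema in $\bigcup S_{\sigma,\pi}$, such that:

**(G)** For every rich $W$ and all $\sigma,\pi$, some $\eta\in\Lambda$ with $\delta(\eta)\in S_{\sigma,\pi}$ runs through $W$.

To see that this is possible, let $W$ be rich. For a club of $\delta<\lambda$, each $s\in W\cap\delta^{<\omega}$ has extensions $s^\frown(\alpha,\alpha')\in W\cap\delta^{<\omega}$ with $\alpha$ arbitrarily large below $\delta$. Each such $\delta$ of cofinality $\omega$ is the supremum of a ladder running through $W$.

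If $\mu$ is not good, we therefore let $\Lambda$ consist of all ladders with supremum in $\bigcup S_{\sigma,\pi}$. If $\mu$ is good, (Q3) gives sets $W_\delta\subseteq\delta^{<\omega}$ such that every $W$ satisfies $W\cap\delta^{<\omega}=W_\delta$ stationarily often in each $S_{\sigma,\pi}$. For each $\delta$ we then take just one ladder with supremum $\delta$ running through $W_\delta$, if there is one. In both cases (G) holds.

Define $y_\eta\in\widehat{\mathbb Z}^I$ for $\eta\in\Lambda$ by recursion on $\delta(\eta)$. If $\delta(\eta)\in S_{\sigma,\pi}$, put
$$y_\eta=\sum_{n<\omega}n!\,u_{\eta,n}+\pi b_\sigma .$$
Here $b_\sigma=\sigma$ for a vector name, $b_\sigma=y_\sigma$ for $\sigma\in\Lambda$, and $b_\sigma=0$ otherwise. By induction, $b_\sigma$ lives below $\rho(\sigma)<\delta(\eta)$, and $y_\eta$ has countable support and lives below $\delta(\eta)$. Let
$$Y=\widehat{\mathbb Z}^I\cap\Big(\mathbb QF+\sum_{\eta\in\Lambda}\mathbb Qy_\eta\Big).$$
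This group has size $\lambda$.

Choose integers $\pi_n\equiv\pi\pmod{n!}$ and put $r_n=(\pi_{n+1}-\pi_n)/n!\in\mathbb Z$. The elements
$$y_{\eta,n}=\frac1{n!}\Big(y_\eta-\sum_{k<n}k!\,u_{\eta,k}-\pi_nb_\sigma\Big)$$
lie in $Y$ and satisfy
$$y_{\eta,n}=(n+1)y_{\eta,n+1}+u_{\eta,n}+r_nb_\sigma.\tag{2}$$

### Step 2. Coordinates

Fix $J\subseteq P$, and let a bar denote setting the coordinates in $J$ to zero. For a cotorsion-free $C$, let $D\subseteq(\mathbb Q\widehat C)^I$ consist of the vectors
$$z=z_0+\sum_{\nu\in N}a_\nu\bar y_\nu,\tag{3}$$
where $z_0\in(\mathbb QC)^{(I\setminus J)}$ has finite support, $N\subseteq\Lambda$ is finite, and $0\ne a_\nu\in\mathbb QC$.

Suppose $N\neq\emptyset$, and let $\delta=\max_{\nu\in N}\delta(\nu)$. The terms $\pi b_\sigma$ that occur, and the $y_\nu$ with $\delta(\nu)<\delta$, all live below some $\gamma<\delta$. For two distinct ladders, the supports of the series $\sum n!u_{\nu,n}$ have finite intersection. Hence:

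**(a)** All coordinates of $z$ of height $\ge\gamma$ lie in $\mathbb QC$. If $\nu\in N$ and $\delta(\nu)=\delta$, then the coordinate of $z$ at $t(\nu,n)$ is $n!a_\nu$ for all large $n$.

This implies:

**(b)** If $z$ has only finitely many nonzero coordinates in $T$, then $N=\emptyset$. If it has only finitely many of height $\ge\delta'$, then $\delta(\nu)\le\delta'$ for all $\nu\in N$.

In particular, the representation (3) is unique. So the natural map $C\otimes\bar Y\to\widehat C^I$ is injective, and its image spans $D$ over $\mathbb Q$. We regard it as an inclusion. Applying (b) to $Y$ itself also shows that $\bar Y\cong Y/F_J$, where $F_J=\bigoplus_{p\in J}\mathbb Ze_p$.

### Step 3. Rigidity

*Claim. If $C$ is cotorsion-free and $|C|\le\mu$, every homomorphism $f:Y\to C\otimes\bar Y$ has the form $y\mapsto a\otimes\bar y$ with $a\in C$.*

Since $y_{\eta,n}\in Y$ for all $n$, we have, with $\mathbb Z$-adic convergence in each coordinate,
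$$f(y_\eta)=\sum_n n!\,f(u_{\eta,n})+\pi f(b_\sigma)\qquad(\delta(\eta)\in S_{\sigma,\pi}).\tag{4}$$

Fix a vector name $b$. We first prove:
$$\text{for each }\pi\in\widehat{\mathbb Z}\text{ there is }q_\pi\in\mathbb QC\text{ with }\ \pi\big(f(b)-q_\pi\bar b\big)\in D.\tag{5}$$

For an increasing sequence $s$ of length $2n$, choose $\gamma(s)<\lambda$ above all entries of $s$ such that $b$, $f(b)$ and the $f(u_{s,k})$ for $k<n$ live below $\gamma(s)$. Define $W$ recursively, starting with the empty sequence. For $s\in W$, put $s^\frown(\alpha,\alpha')$ in $W$ if $\gamma(s)\le\alpha<\alpha'$ and the vectors $f(e_{s^\frown\alpha})$ and $f(e_{s^\frown\alpha'})$ agree at all heights $<\gamma(s)$.

Supports are countable and $|\widehat C|\le\mu$. So there are at most $\mu^{\aleph_0}<\lambda$ possible restrictions to heights $<\gamma(s)$, and $W$ is rich by the pigeonhole principle.

By (G), take $\eta\in\Lambda$ running through $W$ with $\delta=\delta(\eta)\in S_{b,\pi}$. The ordinals $\gamma_n=\gamma(\eta{\restriction}2n)$ increase to $\delta$, and $f(u_{\eta,n})$ is supported on heights in $[\gamma_n,\gamma_{n+1})$. By (4), $f(y_\eta)$ lives below $\delta$. Write it in the form (3). By (b), $\delta(\nu)\le\delta$ for all $\nu\in N$.

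Choose $m$ so that $z_0$ and all $\bar y_\nu$ with $\nu\in N$ and $\delta(\nu)<\delta$ live below $\gamma_m$. If $\delta(\nu)=\delta$, then $y_\nu$ has the same final term $\pi b$ as $y_\eta$. So the restriction of $\bar y_\nu$ to heights $<\gamma_m$ lies in $\bar F+\pi\bar b$. Restricting (4) to these heights gives
$$\sum_{n<m}n!\,f(u_{\eta,n})+\pi f(b)\ \in\ D+\pi\Big(\sum_{\nu\in N,\ \delta(\nu)=\delta}a_\nu\Big)\bar b .$$
The finite sum on the left lies in $D$, which proves (5).

Now write $f(b)$ itself in the form (3). Suppose a ladder occurs, and let $\nu$ be one with largest supremum. The vector in (5) has only finitely many nonzero coordinates of height $\ge\delta(\nu)$. By (b) and (a), its coordinate at $t(\nu,n)$ lies in $\mathbb QC$ for large $n$. That coordinate is $\pi\,n!\,a_\nu$ for large $n$. As $\pi$ is arbitrary, (1) gives $a_\nu=0$, a contradiction.

So $f(b)$ has finite support and coordinates in $\mathbb QC$. By (b), the same is true of the vector in (5). Let $\ell$ be a rational linear form in the coordinates with $\ell(\bar b)=0$. Then $\pi\ell(f(b))\in\mathbb QC$ for all $\pi$, so $\ell(f(b))=0$ by (1). Hence $f(b)\in\mathbb QC\cdot\bar b$.

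Taking $b=e_i$ gives $f(e_i)=0$ for $i\in J$, and $f(e_i)=a_ie_i$ with $a_i\in\mathbb QC\cap\widehat C=C$ for $i\notin J$. Taking $b=e_i+e_j$ shows that all the $a_i$ equal a single element $a$. Thus $f(y)=a\otimes\bar y$ on $F$. By (4) and induction on $\delta(\eta)$, this holds for each $y_\eta$. By torsion-freeness it holds on $Y$.

### Step 4. Maps to admissible groups

*Claim. If $A$ is admissible and $|A|\le\mu$, every homomorphism $f:Y\to A$ has torsion image.*

Fix a name $\sigma$ and $\pi\in\widehat{\mathbb Z}\setminus\mathbb Z$. Since $|A|<\lambda$, the increasing sequences $s$ of even length for which all $f(u_{s,k})$ vanish form a rich set. By (G) and (2), there is $\eta$ such that
$$f(y_{\eta,n})=(n+1)f(y_{\eta,n+1})+r_nf(b_\sigma)\quad\text{for all }n.$$

The group $Z_\pi=\widehat{\mathbb Z}\cap(\mathbb Q+\mathbb Q\pi)$ is generated by $1$ and the elements $w_n=(\pi-\pi_n)/n!$, with defining relations $w_n=(n+1)w_{n+1}+r_n\cdot1$. So there is a homomorphism $Z_\pi\to A$ with $1\mapsto f(b_\sigma)$.

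The rational vector space $\widehat{\mathbb Z}/\mathbb Z$ is a direct sum of some of the lines $Z_\pi/\mathbb Z$. The corresponding maps therefore glue to a homomorphism $\widehat{\mathbb Z}\to A$ with $1\mapsto f(b_\sigma)$. Hence $f(b_\sigma)$ is torsion. The $b_\sigma$ span $\mathbb QY$, so the claim follows.

### Step 5. Freeness

*Claim. $Y/F_P$ is $\theta$-free.*

Take $J=P$. Given finitely many $e_t$ with $t\in T$ and finitely many $\bar y_\nu$, let $B$ be the intersection of their rational span with $\widehat{\mathbb Z}^I$. We show that $B$ is finitely generated, by induction on the number of ladders.

This is clear if there are no ladders. Otherwise take $\nu$ with largest supremum. For large $n$, the vector $\bar y_\nu$ has coordinate $n!$ at $t(\nu,n)$, and the other listed vectors vanish there. This coordinate maps $B$ into $\mathbb Q\cap\widehat{\mathbb Z}=\mathbb Z$, and its kernel is the corresponding group with $\nu$ omitted. This completes the induction. By Pontryagin's criterion, $\bar Y$ is $\aleph_1$-free.

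Now let $\mu$ be good. Fix $\gamma<\lambda$ and consider the $\eta\in\Lambda$ with $\delta(\eta)<\gamma$. By (Q4), choose integers $m_\eta$ so that the ordinals $\eta(2n+1)$, for all these $\eta$ and all $n\ge m_\eta$, are pairwise distinct. Arrange also that $\eta(2m_\eta)>\rho(\sigma)$ when $\delta(\eta)\in S_{\sigma,\pi}$.

Let $F_\gamma$ be generated by the $e_t$ with $t\in T$ of height $<\gamma$. Let $B_\gamma$ be generated by these $e_t$ and the $\bar y_{\eta,n}$ with $n\ge m_\eta$. By induction on $\delta(\eta)$, the vector $\bar b_\sigma$ in (2) is an integer combination of vectors $e_t$ of height $<\rho(\sigma)$ and generators $\bar y_{\nu,k}$ with $\delta(\nu)<\delta(\eta)$. Fix such expressions.

For $n\ge m_\eta$, relation (2) now expresses $e_{t(\eta,n)}$ in terms of $y$-generators and vectors $e_t$ of smaller height. Distinct relations eliminate distinct generators. So the abstract abelian group with these generators and relations is free on the generators that are not eliminated. Rationally it is spanned by the $e_t$ and the $\bar y_{\eta,m_\eta}$, whose images in $\bar Y$ are independent by Step 2. It therefore maps isomorphically onto $B_\gamma$, and $B_\gamma$ is free.

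By (2) and induction on $\delta(\eta)$, the group $B_\gamma/F_\gamma$ is divisible. Since $F_\gamma$ is pure in $\widehat{\mathbb Z}^I$, so is $B_\gamma$. Every subset of $\bar Y$ of size $\le\mu$ thus lies in some $B_\gamma$, which proves the claim.

### Step 6. Arbitrary $\kappa>\mu$

Take $V,V_1,\dots,V_r$ from (Q2) and put $V_0=V$. Choose distinct $p,p_0,\dots,p_r\in P$. Let $Y_i=Y/\mathbb Ze_{p_i}$, let $x_i\in Y_i$ be the image of $e_p$, and let $Y_i'=Y_i/\mathbb Zx_i$. For cotorsion-free $C$ of size $\le\mu$, Steps 3 and 4 give
$$\operatorname{Hom}(Y_i,C\otimes Y_i)=C,\qquad \operatorname{Hom}(Y_i,C\otimes Y_j')=0\ \ (i\ne j),\qquad \operatorname{Hom}(Y_i,C)=0.\tag{6}$$
For the middle equality, note that a map $y\mapsto a\otimes\bar y$ into $C\otimes Y_j'$ kills $e_{p_i}$ only if $a=0$.

Define
$$X=\Big(V\oplus\bigoplus_{i=0}^rV_i\otimes Y_i\Big)\Big/\big\langle v-v\otimes x_i: v\in V_i,\ 0\le i\le r\big\rangle .$$
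The groups $V$ and $V_i\otimes Y_i$ embed in $X$, and $X/V\cong\bigoplus_i V_i\otimes Y_i'$. Each $Y_i'$ has a free subgroup with quotient $Y/F_P$. So $|X|=\kappa$, and Step 5 gives (X1). Since $X$ is generated by homomorphic images of $Y$, Step 4 gives (X3).

For (X2), let $f:X\to C\otimes X$. The group $X/(V_i\otimes Y_i)$ has the free subgroup $V/V_i$, with quotient $\bigoplus_{j\ne i}V_j\otimes Y_j'$. By (6), $f$ maps $V_i\otimes Y_i$ into $C\otimes V_i\otimes Y_i$. Applying (6) in each coordinate of a basis of $V_i$ gives
$$f(v\otimes y)=g_i(v)\otimes y\quad\text{with } g_i(v)\in C\otimes V_i.$$
Putting $y=x_i$ shows that $f(v)=g_i(v)$ for $v\in V_i$. By (Q2), there is $a\in C$ with $f(v)=a\otimes v$ on $V$. The displayed formula extends this to all of $X$. ∎

## 4. Enlarging a kernel

Let $c:G\to M$ be a homomorphism of arbitrary groups. Assume that its kernel $K\ne0$ is central and cotorsion-free, and that $\operatorname{Hom}(G,K)=0$. Take $\mu=\mu^{\aleph_0}\ge|M|+|K|$, and assume that **$M$ is countable or $\mu$ is good**.

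For $\kappa>\mu$, take $X$ and $V$ from Proposition 1, and let $x$ be a basis element of $V$. Put
$$K'=K\otimes X,\qquad G'=(G\times K')/\{(k^{-1},k\otimes x):k\in K\}.$$
Then $G$ and $K'$ embed in $G'$ and intersect in $K=K\otimes x$. The map $c$ extends to $c':G'\to M$, with the same image and with central kernel $K'$ of size $\kappa$.

**Lemma 2.** $\operatorname{Hom}(G',K')=0$.

*Proof.* Let $N=c(G)$, so that $\operatorname{Hom}(N,K)=0$. The group $X/\mathbb Zx$ is $\theta$-free and $|N|<\theta$. Hence any homomorphism $N\to K\otimes(X/\mathbb Zx)$ lands in $K\otimes B$ for some free subgroup $B$. This is a direct sum of copies of $K$, so the homomorphism is zero.

Let $h:G'\to K'$. Applying (X2) to the maps $y\mapsto h(k\otimes y)$ shows that $h|_{K'}=g\otimes1$ for some $g\in\operatorname{End}K$. The composite
$$G\xrightarrow{h}K'\to K\otimes(X/\mathbb Zx)$$
therefore kills $K$. It factors through $N$, so it vanishes. Thus $h(G)\subseteq K$, and $h|_G=0$ by hypothesis. This forces $g=0$, so $h=0$. ∎

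**Proof of Theorem A.** By (Q1), $G$ is abelian and the construction above applies. Take $\mu=|K|^{\aleph_0}$ in case 1, and any good $\mu\ge|M|+|K|$ in case 2. By Lemma 2, it remains to lift each homomorphism $\varphi:G'\to M$.

Let $N=c(G)$ and $U=c(\operatorname{tor}G)$. Since $K$ is torsion-free, $c:\operatorname{tor}G\to U$ has an inverse $s$. We use the following observation:
$$\text{if $G$ maps onto $\mathbb Z/p^k$, then every element of $M$ of order $p^k$ lies in $U$.}\tag{7}$$
Indeed, for such an element $m$, the lift of a surjection $G\to\langle m\rangle$ is killed by $p^k$, by uniqueness of lifts.

A reduced abelian group with an element of order $p^k$ has a cyclic direct summand of order $p^l$ for some $l\ge k$. Applying this to $N$, we get $U=\operatorname{tor}N$ from (7). So $K$ embeds in $G/\operatorname{tor}G$ with torsion-free quotient $N/U$, and is therefore pure there.

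We claim that $\varphi(K')\subseteq U$. By (X3), $\varphi(K')$ is torsion. Consider its $p$-component, which is a quotient of $K'$.

* If $K=pK$, this component is divisible, and hence zero because $M$ is reduced.
* If $K\ne pK$, then by purity the torsion-free group $G/\operatorname{tor}G$ is not $p$-divisible. It therefore maps onto every $\mathbb Z/p^k$, and (7) puts the component in $U$.

This proves the claim.

Let $\psi\in\operatorname{End}G$ lift $\varphi|_G$. Then $g(k)=\psi(k)-s\varphi(k)$ defines an endomorphism of $K$. The homomorphisms
$$\psi:G\to G',\qquad g\otimes1+s\varphi|_{K'}:K'\to G'$$
agree on $K$. They define an endomorphism of $G'$ that lifts $\varphi$. So $c'$ is a cover.

If $M$ is cotorsion-free, (X3) also gives $\operatorname{Hom}(K',M)=0$. ∎

**Proof of Corollary B.** Write $M=M_d\oplus M_r$, with $M_d$ divisible and $M_r$ reduced.

If $M_r$ has a non-injective cover, Theorem A gives arbitrarily large covers $G'\to M_r$. Each $G'$ is reduced, since the kernel and $M_r$ are. So $\operatorname{Hom}(M_d,G')=0=\operatorname{Hom}(M_d,M_r)$, and $M_d\oplus G'\to M$ is a cover.

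Conversely, let $G\to M$ be a cover. By uniqueness of lifts, the two projections of $M$ lift to complementary idempotents of $\operatorname{End}G$. The cover is therefore a direct sum of covers $G_d\to M_d$ and $G_r\to M_r$. By (Q1), there is only a set of possibilities for the first. If all covers of $M_r$ are injective, the same holds for the second. ∎

The construction does not need an actual cover as input. Call a central extension $1\to K\to G\xrightarrow{c}M\to1$ a *seed* if:

* $K\ne0$ is cotorsion-free and $\operatorname{Hom}(G,K)=0$;
* for each $\varepsilon\in\operatorname{End}M$ there is $\psi\in\operatorname{End}G$ with $c\psi=\varepsilon c$.

**Lemma 3.** *Let $M$ be a countable group whose abelian subgroups are cotorsion-free. If $M$ has a seed with countable kernel, then $M$ has large covers, and every $\kappa>2^{\aleph_0}$ occurs.*

*Proof.* Form $c':G'\to M$ with $\mu=2^{\aleph_0}$. Any image of $K'$ in $M$ is abelian, so (X3) gives $\operatorname{Hom}(K',M)=0$. Every homomorphism $G'\to M$ is therefore $\varepsilon c'$ for some $\varepsilon\in\operatorname{End}M$. Choose $\psi$ with $c\psi=\varepsilon c$. Then $\psi(K)\subseteq K$, and the maps $\psi$ and $\psi|_K\otimes1$ glue to a lift of $\varepsilon c'$. Lemma 2 gives uniqueness. ∎

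## 5. Proof of Theorem C

### Part 1

The group $M$ is an indecomposable $R$-module not isomorphic to $R$. Hence $R\neq\mathbb Q$, $M$ is reduced, and $\operatorname{Hom}(M,R)=0$.

Suppose $J_p\subseteq M$. Then $M\ne pM$, since otherwise $M$ would contain the divisible group $J_p[1/p]$. So $\operatorname{Hom}(M,J_p)$ is a nonzero torsion-free $J_p$-module. It is uncountable and embeds in $\operatorname{End}M=R$, which is impossible. Thus $M$ is cotorsion-free, as is $R$.

Under (H), take a good $\mu\ge|M|$. Under the alternative hypothesis, take $\mu=|M|^{\aleph_0}$. For $\kappa>\mu$, take $X,V$ from Proposition 1 and put $K=R\otimes X$. In either case, (X1) gives
$$\operatorname{Hom}(M,R\otimes(X/V))=0.$$

Choose a presentation $0\to L\to\Phi\to M\to0$ by free $R$-modules of rank $\le\mu$. Embed $L$ as a direct summand of $R\otimes V$. Then $K/L$ has a free submodule with quotient $R\otimes(X/V)$, so $\operatorname{Hom}(M,K/L)=0$. Pushing out along $L\subseteq K$ gives an exact sequence of $R$-modules
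$$0\to K\to G\xrightarrow{c} M\to0.$$
By (X3), $\operatorname{Hom}(K,M)=0$. So every homomorphism $G\to M$ is an $R$-multiple of $c$, and it lifts.

Let $h:G\to K$. By (X2), $h|_K$ is multiplication by some $r\in R$. The induced map $M=\Phi/L\to K/L$ is zero, so $h(\Phi)\subseteq L$. Next, $r-h:\Phi\to\Phi$ kills $L$, so it vanishes because $\operatorname{Hom}(M,\Phi)=0$. Thus $r\Phi\subseteq L$, that is, $rM=0$. Hence $r=0$ and $h=0$. So $c$ is a cover. ∎

### Part 2

Suppose $G\to M$ is a surjective cover with kernel $K\ne0$. Uniqueness of lifts makes $G$ and $K$ into $E$-modules. Also $K$ is torsion-free and $\operatorname{Hom}(M,K)=0$. For $0\ne k\in K$, the annihilator of $k$ in $\mathbb QE$ has a nonzero complementary left ideal $L_0$. Then $L=L_0\cap E$ is nonzero and embeds in $K$, so $\operatorname{Hom}(M,L)=0$.

Conversely, suppose $L\neq0$ is a left ideal with $\operatorname{Hom}(M,L)=0$. Shrink $L$ so that $\mathbb QL$ is a simple $\mathbb QE$-module. The group $L$ embeds in a finite power of $M$, so it is cotorsion-free of finite rank. Since $\mathbb QM$ is a faithful module over the semisimple algebra $\mathbb QE$, there is an $E$-linear map $h:M\to\mathbb QL$ whose image spans $\mathbb QL$.

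For $\pi\in\widehat{\mathbb Z}$, put
$$G_\pi=\{(m,q)\in M\oplus\mathbb QL:\ \pi h(m)-q\in\widehat L\}.$$
We have $\widehat L+\mathbb QL=\mathbb Q\widehat L$ and $\widehat L\cap\mathbb QL=L$. So $0\to L\to G_\pi\to M\to0$ is an exact sequence of $E$-modules. By Lemma 3, it suffices to find $\pi$ with $\operatorname{Hom}(G_\pi,L)=0$.

Suppose there is no such $\pi$. A nonzero homomorphism $G_\pi\to L$ has the form $(m,q)\mapsto f(q)-v(m)$, where $f:\mathbb QL\to\mathbb QL$ and $v:\mathbb QM\to\mathbb QL$ are $\mathbb Q$-linear and $f(L)\subseteq L$. Here $f\ne0$, since $\operatorname{Hom}(M,L)=0$. Extending $f$ to $\mathbb Q\widehat L$ and applying it to the condition defining $G_\pi$, we get
$$\pi fh(m)-v(m)\in\widehat L\quad\text{for all }m\in M.\tag{8}$$

For a fixed pair $(f,v)$, condition (8) defines a closed set of $\pi\in\widehat{\mathbb Z}$. There are only countably many pairs. By Baire's theorem, some pair with $f\ne0$ satisfies (8) on a nonempty open set, and hence for both $\pi$ and $\pi+n$, for some $\pi$ and some integer $n\ge1$.

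Subtracting gives $nfh(M)\subseteq\widehat L\cap\mathbb QL=L$. Since $\operatorname{Hom}(M,L)=0$, we get $fh=0$ and so $f=0$, a contradiction. ∎

For example, part 2 gives large covers for every torsion-free $M$ of finite rank whose endomorphism ring $E$ is an order in a division algebra other than $\mathbb Q$. Such an $M$ is reduced and has no summand $\mathbb Z$, and $E$ is additively free, so $\operatorname{Hom}(M,E)=0$. Every such order occurs, by Corner's realization theorem.

### Part 3

Write $H_i=H_i(M;\mathbb Z)$. Both $H_1$ and $H_2$ are finitely generated. For a central extension $K\to G\to M$ with class $\xi$, there are standard exact sequences
$$0\to\operatorname{Ext}(H_1,K)\to H^2(M;K)\to\operatorname{Hom}(H_2,K)\to0,$$
$$0\to\operatorname{Hom}(M,K)\to\operatorname{Hom}(G,K)\to\operatorname{End}K\xrightarrow{f\mapsto f_*\xi}H^2(M;K).$$

Suppose $b_1=0<b_2$. Let $K=H_2/\operatorname{tor}H_2$, a nonzero free abelian group of finite rank. Choose $\xi_0\in H^2(M;K)$ mapping to the projection $q:H_2\to K$. Put $n=|H_1|$, and let $G$ be the extension with class $\xi=n\xi_0$.

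An endomorphism $\varepsilon$ of $M$ induces some $g\in\operatorname{End}K$. The class $\varepsilon^*\xi_0-g_*\xi_0$ lies in $\operatorname{Ext}(H_1,K)$, which is killed by $n$. So $\varepsilon^*\xi=g_*\xi$, and $\varepsilon$ lifts to $G$.

If $f_*\xi=0$, then $nfq=0$ and so $f=0$. Since also $\operatorname{Hom}(M,K)=0$, we get $\operatorname{Hom}(G,K)=0$. Thus $G$ is a seed. The abelian subgroups of $M$ are countable, reduced and torsion-free, so Lemma 3 applies.

For the remaining cases, let $G\to M$ be any surjective cover with kernel $K$. If $b_1>0$, then $G$ maps onto $\mathbb Z$, and $\operatorname{Hom}(G,K)=0$ forces $K=0$.

If $b_1=b_2=0$, then $H_1$ and $H_2$ are finite. So $H^2(M;K)$ is bounded and has size at most $|K|+\aleph_0$. The group $\operatorname{End}K$ embeds in it. Hence $K$ is bounded, and so is a direct sum of cyclic groups. If $K$ were infinite, $\operatorname{End}K$ would have size $2^{|K|}>|K|$. So $K$ is finite. ∎
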